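\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Perfect state transfer at large distances\\ in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.8cm}

\begin{abstract}
We prove that a class of graphs closed under taking minors and attaching leaves admits perfect state transfer at arbitrarily large distances if and only if it contains all apex forests or all chains of copies of $K_{2,k}$. In particular, although no tree admits perfect state transfer beyond distance two, there is no bound on the distance in graphs whose cycles all pass through one vertex. The same two families determine, among all minor-closed classes, those in which transfer between two vertices obeys a speed limit independent of the degrees.
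\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph with adjacency matrix $A$. If its vertices are qubits and its edges are couplings of equal strength, then a single excitation evolves by the continuous-time quantum walk
\[
U(\tau)=\exp(\ii\tau A).
\]
Perfect state transfer is the event that an excitation placed at one vertex is later found at another with probability one. It happens between antipodal vertices of a hypercube \cite{Christandl}, and so at every distance. A basic problem in the area is to understand how simple a network can be if it is to carry a state over a long distance \cite{CoutinhoSize,CoutinhoGuo,KayLimbo}.

The structural obstructions have been found one class at a time. Godsil \cite{GodsilWhen} proved that only finitely many connected graphs of a given maximum degree admit perfect state transfer, and he asked about trees \cite{GodsilState}. After the partial results in \cite{Bridges,CoutinhoLiu}, Coutinho, Juliano and Spier \cite{Trees} showed that $P_2$ and $P_3$ are the only examples. Song \cite{Song} recently took the next step: infinitely many unicyclic graphs admit perfect state transfer, but always at distance two. These proofs compare eigenvalues across a few edges that separate the two vertices. No small edge cut need exist in larger classes, not even in outerplanar graphs.

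Forests are closed under taking minors and under attaching leaves. So are the graphs with a bounded number of independent cycles, the outerplanar graphs, and the graphs of bounded feedback vertex number, treewidth or genus. In this paper we decide, for every class with these two closure properties, whether perfect state transfer occurs at unbounded distance. There turn out to be exactly two minimal classes in which it does. Both consist of planar graphs of treewidth at most two, and one of them is a single vertex away from the forests.

\section{Preliminaries}\label{sec:prelim}

We write $\ket u$ for the characteristic vector of a vertex $u$. There is \emph{perfect state transfer} between distinct vertices $u$ and $v$ at time $\tau$ if $|\bra v U(\tau)\ket u|=1$.

\subsection{Perfect state transfer}

The only arithmetic input in our impossibility results is the following bound.

\begin{theorem}[Theorem 14 in \cite{Decorated}; see also Theorem 3 in \cite{Trees}]\label{thm:time}
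If a graph admits perfect state transfer between two vertices, then it does so at a time $0<\tau\le\pi/\sqrt2$.
\end{theorem}

Let $A=\sum_\theta\theta E_\theta$ be the spectral decomposition. For a real vector $z$, put
\[
F^G_z(t)=z^{\mathsf T}(tI-A)^{-1}z=\sum_\theta\frac{\lVert E_\theta z\rVert^2}{t-\theta}.
\]
The poles of this function form the \emph{eigenvalue support} of $z$. The function is odd if $G$ is bipartite and $z$ is supported on one colour class. We denote by $\cW(z)$ the span of $z,Az,A^2z,\dots$. If $z$ is the characteristic vector of the neighbourhood of a vertex $w$, then the Schur complement formula reads
\begin{equation}\label{eq:schur}
F^G_{\ket w}(t)=\frac{1}{t-F^{G\setminus w}_z(t)}.
\end{equation}

We will use two classical weighted paths, associated with the Krawtchouk and Hahn polynomials; see \cite{Albanese,Christandl} for their role in state transfer. Both have vertices $0,\dots,m-1$. Let $J_m$ be the adjacency matrix of the path in which the edge $\{j-1,j\}$ has weight $\sqrt{j(m-j)}$. Let $B_m$ be the signless Laplacian matrix of the path in which this edge has weight $j(m-j)$.

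\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}[(a)]
\item The eigenvalues of $J_m$ are $m-1,m-3,\dots,1-m$, and
\[\exp(\ii\pi J_m/2)\ket0=\ii^{m-1}\ket{m-1}.\]
\item The eigenvalues of $4B_m+I$ are $1^2,3^2,\dots,(2m-1)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $J_m$ is the symmetrized quotient of the $(m-1)$-cube by its distance partition, which gives (a). Changing alternate signs turns $B_m$ into the Laplacian matrix of the same weighted path. This sends a function $q$ to $y(j)-y(j+1)$, where $y(j)=j(m-j)(q(j)-q(j-1))$. It therefore sends $j^r$ to $r(r+1)j^r$ plus terms of lower degree. Hence $B_m$ has the eigenvalues $r(r+1)$ for $0\le r<m$, and (b) follows.
\end{proof}

\subsection{Interlacing polynomials}

For $k\ge1$, let $\cA_k$ be the affine space of pairs $(P,Q)$ of real polynomials such that $Q$ is monic of degree $k$, $\deg P\le k-1$, and
\[
Q(-t)=(-1)^kQ(t),\qquad P(-t)=(-1)^{k-1}P(t).
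\]
Let $\cR_k\subseteq\cA_k$ consist of the pairs for which $P/Q$ has $k$ distinct real poles, all with positive residues. This is an open subset of $\cA_k$. Every nonzero odd function $F^G_z$, written in lowest terms, gives a member of some $\cR_k$.

\begin{lemma}\label{lem:interlace}
Let $(P,Q)\in\cR_k$. Then $P$ has degree $k-1$ and a positive leading coefficient, and all zeros of $P$ and of $tQ-P$ are real and simple. If $k\ge2$ and $P$ is monic, then $(tP-Q,P)\in\cR_{k-1}$.
\end{lemma}
\begin{proof}
The coefficient of $t^{k-1}$ in $P$ is the sum of the residues. The function $P/Q$ has negative derivative away from its poles. So it vanishes once between any two consecutive poles, and $t-P/Q$ vanishes once in each of the $k+1$ intervals determined by the poles. If $P$ is monic, then $\deg(tP-Q)\le k-2$ by parity. Finally, the residue of $(tP-Q)/P$ at a zero $s$ of $P$ is $-1/(P/Q)'(s)>0$.
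\end{proof}

\subsection{Minors}

An \emph{apex forest} is a graph that becomes a forest after the deletion of at most one vertex. A \emph{diamond chain} is obtained from a path, whose vertices we call \emph{hubs}, by replacing each edge with a positive number of internally disjoint paths of length two. Thus it is a row of graphs $K_{2,k}$, with possibly different values of $k$, glued at the hubs.

For $h\ge2$, let $T_h^+$ be the complete $h$-ary tree of height $h$ together with a new vertex adjacent to all its leaves. Let $D_h$ be the diamond chain with $h+1$ hubs and $h$ paths between consecutive hubs.

\begin{lemma}\label{lem:universal}
Every apex forest is a minor of $T_h^+$, and every diamond chain is a minor of $D_h$, for all sufficiently large $h$.
\end{lemma}
\begin{proof}
The second claim is clear. For the first, choose in $T^+_h$ a complete $(h-1)$-ary subtree of height $h-1$ with the same root. The remaining vertices induce a connected graph, and contracting it gives a vertex adjacent to the whole subtree. Any given forest is a subgraph of this subtree when $h$ is large.
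\end{proof}

\begin{theorem}[Mader \cite{Mader}]\label{thm:mader}
For every graph $H$ there is a constant $C$ such that every simple graph with $n\ge1$ vertices and at least $Cn$ edges has $H$ as a minor.
\end{theorem}

\section{Main result}\label{sec:main}

Here we state the classification and reduce it to two propositions, which are proved in the following sections. The first is a speed limit. For bounded degree, a limit on the speed is a familiar instance of the Lieb--Robinson bound \cite{LiebRobinson}. The point here is that the degrees are arbitrary.

\begin{proposition}\label{prop:speed}
For every $h\ge2$ there is a constant $c$ with the following property. If a connected graph has neither $T_h^+$ nor $D_h$ as a minor, then all its vertices $u,v$ and all times $\tau\ge0$ satisfy
\begin{equation}\label{eq:speed}
\dist(u,v)\cdot|\bra vU(\tau)\ket u|^2\le c\,(1+\tau).
\end{equation}
\end{proposition}

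The second says that each of the two excluded families leads to perfect state transfer.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[(a)]
\item For every even $d\ge6$, some apex forest admits perfect state transfer between two vertices at distance $d$.
\item For every positive multiple $d$ of $4$, some graph obtained from a diamond chain by attaching trees to its hubs admits perfect state transfer between two vertices at distance $d$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of graphs closed under taking minors and under attaching leaves. Then the graphs in $\cC$ admit perfect state transfer at arbitrarily large distances if and only if $\cC$ contains all apex forests or all diamond chains.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop:examples}. If $\cC$ misses an apex forest and a diamond chain, then by Lemma~\ref{lem:universal} it misses $T_h^+$ and $D_h$ for some $h$. By Theorem~\ref{thm:time} and Proposition~\ref{prop:speed}, perfect state transfer in $\cC$ is confined to distances at most $c(1+\pi/\sqrt2)$.
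\end{proof}

Attaching a leaf creates no new minor of minimum degree at least two. So the theorem applies to every minor-closed class whose excluded minors have minimum degree at least two. A $2$-connected minor of a diamond chain is a minor of one of its blocks, and $K_{2,k}$ is an apex forest. This gives the following special case.

\begin{corollary}\label{cor:single}
Let $H$ be a $2$-connected graph. Perfect state transfer in $H$-minor-free graphs is confined to bounded distances if and only if $H$ is a minor of some $K_{2,k}$.
\end{corollary}

The case $H=K_3$ is that of forests, where the exact bound is two \cite{Trees}. In Section~\ref{sec:final} we give an explicit bound for every $k$, which is $18$ for outerplanar graphs.

For approximate transfer the hypothesis on leaves is not needed, and the dichotomy covers all minor-closed classes.

\begin{theorem}\label{thm:robust}
Let $\cC$ be a minor-closed class of graphs. If $\cC$ misses an apex forest and a diamond chain, then \eqref{eq:speed} holds with one constant $c$ for all connected graphs in $\cC$. Otherwise, for all $d$ and all $\varepsilon>0$, some graph in $\cC$ has vertices $u,v$ at distance at least $d$ with $|\bra vU(\tau)\ket u|>1-\varepsilon$ at some time $0<\tau\le\pi$.
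\end{theorem}

We note that some planar examples are easy to obtain. Take two copies of a tree of height $d/2$ in which each vertex at depth $j-1$ has $j(d+1-j)$ children, and identify corresponding leaves, as in \cite{GluedTrees}. The quotient is $J_{d+1}$, so there is perfect state transfer between the roots by \cite{Quotient}. These graphs have both large apex forests and long diamond chains as minors, and so they do not show that either family suffices. For Proposition~\ref{prop:examples} we instead solve an inverse eigenvalue problem for unweighted forests.

\section{Flows and the speed of a quantum walk}\label{sec:flows}

In this section we prove Proposition~\ref{prop:speed}. A fast transfer produces a flow in which very little is carried by any subgraph of bounded degree. Such a flow has to spread out or reconverge at almost every step, and we will find one of the two minors in it.

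A \emph{unit flow} from $u$ to $v$ is a positive function $f$ on the arcs of an acyclic orientation of a subgraph of $G$, which is conserved at all vertices other than $u$ and $v$ and has net outflow $1$ at $u$.

\begin{lemma}\label{lem:current}
Let $u\ne v$, let $\tau>0$, and assume that $\varphi=|\bra vU(\tau)\ket u|^2>0$. There are numbers $\rho_x\ge0$ with $\sum_x\rho_x=\tau$, and a unit flow $f$ from $u$ to $v$, such that $\varphi f(xy)\le\rho_x+\rho_y$ for every arc $xy$.
\end{lemma}
\begin{proof}
Let $\psi(s)=U(s)\ket u$. For vertices $x$ and edges $xy$, put
\[
\rho_x=\int_0^\tau|\psi_x(s)|^2\,ds,\qquad g(xy)=2\int_0^\tau\operatorname{Im}\big(\overline{\psi_x(s)}\,\psi_y(s)\big)\,ds.
\]
Then $g(yx)=-g(xy)$ and $|g(xy)|\le\rho_x+\rho_y$. From $\psi'=\ii A\psi$ we obtain
\[
\sum_{y\sim x}g(xy)=|\psi_x(0)|^2-|\psi_x(\tau)|^2.
\]
Thus the positive part of $g$ is a flow whose only source is $u$, and which delivers the amount $\varphi$ to $v$. Decompose it into directed cycles and directed paths from $u$ to the sinks. Keep the paths that end at $v$, cancel any directed cycles in their sum, and divide by $\varphi$.
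\end{proof}

Fix a unit flow $f$, and let $p(x)$ be the flow through $x$, with $p(u)=p(v)=1$. A random walk from $u$ with transition probabilities $f(xy)/p(x)$ traces a directed path to $v$, and it visits $x$ with probability $p(x)$. It contains a given directed path $\gamma=x_0\dots x_\ell$ with probability
\[
\mu(\gamma)=\frac{f(x_0x_1)\cdots f(x_{\ell-1}x_\ell)}{p(x_1)\cdots p(x_{\ell-1})}.
\]
We call this the \emph{weight} of $\gamma$, and we give a single vertex $x$ the weight $p(x)$. The expected length of the walk is
\[
W=\sum_{xy}f(xy)=\sum_{x\ne v}p(x)\ge\dist(u,v).
\]
We record two consequences of this description.
\begin{enumerate}[(F1)]
\item The directed paths of a given length that contain $\gamma$ in a given position have total weight at most $\mu(\gamma)$.
\item A walk started at $z$ visits $y$ with probability at most $p(y)/p(z)$.
\end{enumerate}

We also need a Ramsey-type observation.

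\begin{lemma}\label{lem:sequence}
Let $h\ge2$ and $R=(h+1)^{2h+2}$, and let $a_0,\dots,a_R$ be elements of a totally ordered set. There are indices $i_0<\dots<i_h$ for which one of the following holds:
\begin{enumerate}[(I)]
\item $a_{i_0}=\dots=a_{i_h}>a_j$ for all other $j$ between $i_0$ and $i_h$;
\item $a_{i_r}>a_j$ whenever $i_r<j\le i_h$;
\item $a_{i_r}>a_j$ whenever $i_0\le j<i_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (I) never holds, then the maximum over any interval of indices is attained at most $h$ times. Delete these indices from an interval of size $n>h$, and keep the longest remaining subinterval. Its size $n'$ satisfies $n'+1\ge(n+1)/(h+1)$. Mark a deleted index that is immediately to its left or to its right. Starting from all the indices, we can repeat this $2h+1$ times. If $h+1$ of the marks are on the left, they satisfy (II). Otherwise $h+1$ are on the right, and they satisfy (III).
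\end{proof}

Call an arc $xy$ \emph{$\varepsilon$-heavy} if $f(xy)>\varepsilon\max\{p(x),p(y)\}$. Each vertex meets at most $2/\varepsilon$ such arcs. The next lemma is the main result of this section.

\begin{lemma}\label{lem:heavy}
Let $h$ and $R$ be as in Lemma~\ref{lem:sequence}. There is $\varepsilon>0$, depending only on $h$, with the following property. If $G$ has neither $T_h^+$ nor $D_h$ as a minor, and $f$ is a unit flow in $G$ with $W\ge4R$, then the sum of $f$ over the $\varepsilon$-heavy arcs is at least $W/(4R)$.
\end{lemma}
\begin{proof}
Let $C$ be the constant of Theorem~\ref{thm:mader} for $T_h^+$, and put
\[
L=(R+1)^2,\qquad \delta=\frac{1}{6L\,2^{R+1}},\qquad b=h^2R+h+1.
\]
Choose $2=M_0<M_1<\dots<M_L$ so that, for each $l<L$, the numbers $M=M_l$ and $\eta=1/M_{l+1}$ satisfy
\begin{equation}\label{eq:constants}
\eta\le M^{-2},\qquad h^{2h}R\,\eta<\delta^{h^h},\qquad 8hM(bR^2+M)\,C\eta\le\delta.
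\end{equation}
Let $\varepsilon=1/M_L$, and suppose that the conclusion fails.

A \emph{window} is a directed path $x_0\dots x_R$ without $\varepsilon$-heavy arcs. The directed paths of length $R$ have total weight at least $W-R$. By (F1), those containing a heavy arc have total weight at most $W/4$. So the windows have total weight at least $W/2$.

In a given window there are fewer than $L$ ratios $p(x_i)/p(x_j)$ with $i\ne j$. Hence for some $l<L$ none of them lies in $(M_l,M_{l+1}]$. As $M_{l+1}\ge M_l^2$, the relation $p(x_i)\le M_l\,p(x_j)$ is then a total preorder on the indices, and we apply Lemma~\ref{lem:sequence} to its equivalence classes. There are at most $3L\,2^{R+1}$ possibilities for $l$, the alternative that holds, and the indices $i_0,\dots,i_h$. Fix one that is shared by a set $\cE$ of windows of total weight at least $\delta W$, and write $M=M_l$ and $\eta=1/M_{l+1}$.

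In a window of $\cE$, the values of $p$ at equivalent indices differ by a factor of at most $M$, while $p(x_j)\le\eta\,p(x_i)$ if $j$ is strictly below $i$ in the preorder. Reversing the flow preserves all weights and exchanges (II) and (III). So there are two cases to consider.

\medskip\noindent\emph{Case (II): we find $T_h^+$.} Call a directed path $y_{i_0}y_{i_0+1}\dots y_{i_h}$ \emph{steep} if $p(y_j)\le\eta\,p(y_{i_r})$ whenever $i_r<j\le i_h$. By (F1), the steep paths have total weight at least $\delta W$. Since $\sum_{z\ne v}p(z)=W$, there is a vertex $z$ such that the walk from $z$ begins with a steep path with probability at least $\delta$.

Start a walker at $z$ at time $i_0$. At each of the times $i_0,\dots,i_{h-1}$, replace every walker by $h$ copies that continue independently. Walkers stop on reaching $v$. This produces $h^h$ trajectories. By Jensen's inequality, applied conditionally at each splitting time from the last to the first, all of them begin with a steep path with probability at least $\delta^{h^h}$.

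Consider an ordered pair of trajectories $\omega,\omega'$ that split at time $i_r$. Say that it \emph{collides} if $\omega$ begins with a steep path and $\omega'$ visits, at any time after $i_r$, a vertex that $\omega$ occupies at one of the times $i_r+1,\dots,i_h$. Conditioning on $\omega$ and using (F2), we see that this has probability at most $R\eta$. By \eqref{eq:constants}, there is an outcome in which all trajectories begin with steep paths and no pair collides.

No trajectory repeats a vertex, because the flow is acyclic. So in this outcome the parts of the trajectories up to time $i_h$ form a subdivision of the complete $h$-ary tree of height $h$, and the later parts avoid this tree. The leaves have $p<1$, so none of them is $v$. The later parts are therefore nonempty, and they all end at $v$. Contracting their union gives a $T_h^+$ minor, a contradiction.

\medskip\noindent\emph{Case (I): we find $D_h$ or a dense minor.} Call two vertices a \emph{rich pair} if $G$ contains $b$ internally disjoint paths between them, each of length between $2$ and $R$. If all $h$ pairs $x_{i_r},x_{i_{r+1}}$ of some window were rich, we could choose $h$ paths for each pair greedily and obtain a subdivision of $D_h$, since at each step fewer than $b$ vertices have to be avoided. So every window in $\cE$ has such a pair that is not rich.

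For some $r$, the windows in $\cE$ in which $x_{i_r},x_{i_{r+1}}$ is not rich have total weight at least $\delta W/h$. Let $\cS$ be the set of their subpaths from $x_{i_r}$ to $x_{i_{r+1}}$. By (F1), $\mu(\cS)\ge\delta W/h$. All paths in $\cS$ have the same length $\ell\le R$.

For $s\in\{2^n:n\in\mathbb Z\}$, let $\cS_s$ consist of the paths in $\cS$ whose first vertex $x$ has $s\le p(x)<2s$, and let
\[
V_s=\{x: s/M\le p(x)\le2Ms\}.
\]
The ends of a path in $\cS_s$ lie in $V_s$. Its internal vertices have $p<2\eta s\le s/M$, and so lie outside $V_s$. Summing a geometric series for each vertex gives
\[
\sum_ss|V_s|\le2M\sum_xp(x)\le4MW.
\]
Thus we can fix $s$ such that $\cS_s$ is nonempty and
\begin{equation}\label{eq:scale}
\mu(\cS_s)\ge\frac{\delta}{4hM}\,s|V_s|.
\end{equation}

Say that two paths in $\cS_s$ \emph{conflict} if they share an internal vertex or have the same pair of ends. Fix $\gamma\in\cS_s$. By (F1), the paths sharing an internal vertex with $\gamma$ have total weight at most $2R^2\eta s$. If $\ell=1$, the only path with the same ends is $\gamma$ itself, and as it is not heavy its weight is at most $2M\eta s$. If $\ell\ge2$, choose a maximal internally disjoint family among the paths in $\cS_s$ with the same ends as $\gamma$. It has at most $b-1$ members, and each path in $\cS_s$ with these ends shares an internal vertex with one of them. In either case, the paths that conflict with $\gamma$, including $\gamma$, have total weight at most $2(bR^2+M)\eta s$.

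By \eqref{eq:scale} and \eqref{eq:constants}, a maximal family of pairwise non-conflicting paths in $\cS_s$ has at least $C|V_s|$ members. These form a subdivision of a simple graph on $V_s$ with at least $C|V_s|$ edges. Theorem~\ref{thm:mader} now gives a $T_h^+$ minor, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
Take $R$ and $\varepsilon$ from Lemma~\ref{lem:heavy}, and let $c=8R/\varepsilon$. We may assume that $\dist(u,v)\ge4R$ and that $\varphi=|\bra vU(\tau)\ket u|^2>0$. For the flow of Lemma~\ref{lem:current}, summing over the $\varepsilon$-heavy arcs gives
\[
\frac{\varphi\dist(u,v)}{4R}\le\frac{\varphi W}{4R}\le\sum_{xy\text{ heavy}}(\rho_x+\rho_y)\le\frac{2\tau}{\varepsilon}.\qedhere
\]
\end{proof}

\section{Forests and rational functions}\label{sec:forests}

We now prepare the constructions. A \emph{forest function} is a function $F^T_z$, where $T$ is a forest and $z$ is the characteristic vector of a set of roots, one in each component. A sum of forest functions is a forest function. By \eqref{eq:schur}, if $\sigma$ is a forest function, then so is $1/(t-\sigma)$. Salez \cite{Salez} used these two operations to realize any totally real algebraic integer as an eigenvalue of a tree, and Csikv\'ari \cite{Csikvari} built trees with prescribed integer spectra. Here we must prescribe the whole function, including its residues. The next lemma says that, at large scales, integrality is the only obstacle.

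\begin{lemma}\label{lem:realize}
Let $N$ range over an infinite set of positive integers, and let $(P_N,Q_N)\in\cA_k$ converge to a point of $\cR_k$. Let $c_N>0$, and assume that
\[
c_NN^{k-1}P_N(t/N)\qquad\text{and}\qquad N^kQ_N(t/N)
\]
have integer coefficients. Then the quotient of the first polynomial by the second is a forest function for all sufficiently large $N$.
\end{lemma}
\begin{proof}
We use induction on $k$. For large $N$ the coefficient of $t^{k-1}$ in $P_N$ is positive, and absorbing it into $c_N$ we may assume that $P_N$ is monic. Then $c_N$ is a positive integer. If $k=1$, the quotient is $c_N/t$, which comes from $c_N$ isolated vertices.

Let $k\ge2$. Any integer $a$ is a sum of $c_N$ integers, each equal to $\lfloor a/c_N\rfloor$ or $\lceil a/c_N\rceil$. Splitting every coefficient in this way, we write
\[
c_NN^{k-1}P_N(t/N)=\sum_{l=1}^{c_N}N^{k-1}P_{N,l}(t/N),
\]
where each summand is monic, has integer coefficients, and has the same parity as $P_N$. The coefficients of $P_{N,l}-P_N$ are at most $N^{-2}$ in absolute value.

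For any choice of $l=l(N)$, Lemma~\ref{lem:interlace} shows that the pairs $(tP_{N,l}-Q_N,P_{N,l})\in\cA_{k-1}$ converge to a point of $\cR_{k-1}$. The numerator and denominator of
\[
\sigma_{N,l}(t)=\frac{tN^{k-1}P_{N,l}(t/N)-N^kQ_N(t/N)}{N^{k-1}P_{N,l}(t/N)}
\]
have integer coefficients. By induction, with the multiplier $N^2$, this is a forest function for large $N$. The choice of $l(N)$ was arbitrary, so for large $N$ this holds for all $l$ at once. The quotient in the statement equals $\sum_l1/(t-\sigma_{N,l})$, and hence is a forest function.
\end{proof}

An \emph{even rational} is a number $2a/q$, where $a$ is an integer and $q$ is an odd integer. These numbers are dense in $\mathbb R$. Moving eigenvalues into a dense set with the right parities is a known technique for weighted graphs \cite{Potential}, and so is extending a given network by solving an inverse eigenvalue problem \cite{KayEncoding}. The version below stays over $\mathbb Q$, which will let us dispense with weights.

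\begin{lemma}\label{lem:complete}
Let $(P,Q)\in\cR_m$ have rational coefficients, let $k\ge m$ be even, and let $\beta\in\{0,1\}$. There is a pair $(Y,Z)\in\cR_k$ with rational coefficients such that $Z$ is coprime to $Q$ and all zeros of
\begin{equation}\label{eq:Pi}
\Pi=\beta\,tQZ-PZ-QY
\end{equation}
are even rationals. If $\beta=0$, we can also require the leading coefficient of $\Pi$ to be $-\lambda^2$, for a nonzero even rational $\lambda$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:Pi} defines an affine map on $\cA_k$ with rational coefficients. Its values have the parity of $t^{m+k-1}$. They are monic of degree $m+k+1$ if $\beta=1$, and have degree at most $m+k-1$ if $\beta=0$. We claim that every such polynomial is a value.

It suffices to consider the linear part of the map. Let $E$ have the stated parity and degree at most $m+k-1$. As $P$ and $Q$ are coprime, there is a unique $Z_1$ of degree less than $m$ such that $Q$ divides $PZ_1+E$. By uniqueness $Z_1$ is even, so $\deg Z_1\le k-2$. The polynomial $Y_1=\beta tZ_1-(PZ_1+E)/Q$ is odd and has degree at most $k-1$. Since $\beta tQZ_1-PZ_1-QY_1=E$, the claim follows.

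Now choose any $(Y^*,Z^*)\in\cR_k$ with $Z^*$ coprime to $Q$. This is possible because $k$ is even, so that $0$ is not a zero of $Z^*$. Then $(PZ^*+QY^*,QZ^*)\in\cR_{m+k}$. By Lemma~\ref{lem:interlace}, the corresponding polynomial $\Pi^*$ has only real zeros, and these are symmetric about $0$. If $\beta=0$, it has degree $m+k-1$ and a negative leading coefficient.

Move the zeros slightly and symmetrically to even rationals, and if $\beta=0$ move the leading coefficient slightly to a number of the required form. The resulting $\Pi$ has rational coefficients. By the claim it has a preimage close to $(Y^*,Z^*)$. Its preimages form an affine space defined over $\mathbb Q$, so we can take this preimage to be rational. Membership in $\cR_k$ and coprimality with $Q$ are open conditions, which completes the proof.
\end{proof}

Both constructions have the same shape. Let $H$ be a graph, let $u\in V(H)$ and $S\subseteq V(H)$, and let $T$ be a rooted forest with function $\sigma$. Form $G$ from the disjoint union of $T$ and two copies of $H$ by adding a vertex $w$ adjacent to the roots of $T$ and to both copies of $S$. We denote the two copies of $u$ by $u$ and $v$.

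\begin{lemma}\label{lem:glue}
Let $z$ be the characteristic vector of $S$, and let $F=2F^H_z$. Assume that, for some $N>0$,
\begin{enumerate}[(a)]
\item $\ket u\in\cW(z)$ in $H$;
\item the eigenvalue support of $\ket u$ in $H$ consists of odd multiples of $N$;
\item $F$ and $\sigma$ have no common pole;
\item every zero of $t-F(t)-\sigma(t)$ is $N$ times an even rational.
\end{enumerate}
Then $G$ admits perfect state transfer between $u$ and $v$.
\end{lemma}
\begin{proof}
Let $q$ be an odd common denominator of the even rationals in (d), and let $\tau=\pi q/N$. Consider the vectors that take opposite values on the two copies of $H$ and vanish elsewhere. They form an invariant subspace on which $A(G)$ acts as $A(H)$. So (b) gives
\[
U(\tau)(\ket u-\ket v)=-(\ket u-\ket v).
\]
By \eqref{eq:schur} and (d), the matrix $U(\tau)$ is the identity on $\cW(\ket w)$. It remains to show that this space contains $\ket u+\ket v$, since then $U(\tau)\ket u=\ket v$.

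The space contains the characteristic vector $y$ of the neighbourhood of $w$. For a vector $x$ vanishing at $w$, the vectors $A(G)x$ and $A(G\setminus w)x$ differ by a multiple of $\ket w$. Thus the space contains $r(A(G\setminus w))\,y$ for every polynomial $r$. By (a), we can prescribe the values of $r$ at the poles of $F$ so that $r(A(H))z=\ket u$. By (c), we can also make $r$ vanish at the poles of $\sigma$. Then $r(A(G\setminus w))\,y=\ket u+\ket v$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

We begin with diamond chains, for which the construction is invariant under scaling.

\begin{proof}[Proof of Proposition~\ref{prop:examples}(b)]
Let $d=4m$. For a positive integer $N$, take the diamond chain with hubs $0,\dots,m-1$ in which $j-1$ and $j$ have $4N^2j(m-j)$ common neighbours, and attach $N^2$ leaves to every hub. Call this graph $H_N$. Let $u$ be the hub $0$, and let $S$ be the set of leaves at the hub $m-1$.

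The square of $A(H_N)$ acts on the span of the hubs as $N^2(4B_m+I)$. So Lemma~\ref{lem:paths} gives condition (b) of Lemma~\ref{lem:glue}. Condition (a) holds because $A(H_N)z=N^2\ket{m-1}$ and $B_m$ is tridiagonal with nonzero entries next to the diagonal.

Partition the vertices into the single hubs, the sets of common neighbours of consecutive hubs, and the sets of leaves at each hub. This partition is equitable, and its symmetrized quotient is $N$ times that of $H_1$. As $|S|=N^2$, the functions $F_N=2F^{H_N}_z$ satisfy $F_N(t)=NF_1(t/N)$.

Write the odd function $F_1=P/Q$ in lowest terms. Apply Lemma~\ref{lem:complete} with $\beta=1$ and any even $k\ge\deg Q$, obtaining $Y$, $Z$ and $\Pi$. If $N$ is a multiple of all denominators in $Y$ and $Z$, then $N^{k+1}Y(t/N)$ and $N^kZ(t/N)$ have integer coefficients. By Lemma~\ref{lem:realize},
\[
\sigma(t)=N\,\frac{Y(t/N)}{Z(t/N)}
\]
is a forest function for some such $N$. It shares no pole with $F_N$, and
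\[
t-F_N(t)-\sigma(t)=N\,\frac{\Pi}{QZ}(t/N).
\]
Thus Lemma~\ref{lem:glue} applies. The graph $G$ is a diamond chain with $2m+1$ hubs, the middle one being $w$, with trees attached to the hubs. Its end hubs $u$ and $v$ are at distance $4m$.
\end{proof}

For apex forests the degree of $w$ grows much faster than the degrees in $H_N$, and scaling invariance is lost. We absorb the excess into one pair of very large eigenvalues. This is where we need Lemma~\ref{lem:realize} for a sequence that is not constant.

\begin{proof}[Proof of Proposition~\ref{prop:examples}(a)]
Let $d=2(j+1)$ with $j\ge2$, and let $m$ be the even one of $j+1$ and $j+2$. Let $H_N$ be the tree of height $m-1$, with root $u$, in which every vertex at depth $r-1$ has $N^2r(m-r)$ children. Let $S$ be the set of vertices at depth $j$.

The matrix $A(H_N)$ acts as $NJ_m$ on the normalized characteristic vectors of the levels. As $m$ is even, Lemma~\ref{lem:paths} gives condition (b) of Lemma~\ref{lem:glue}. No eigenvector of $J_m$ vanishes in its last coordinate. Since $0$ is not an eigenvalue, none vanishes in the preceding coordinate either. Therefore $\cW(z)$ is the whole span of the level vectors, and condition (a) holds.

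The size of $S$ is proportional to $N^{2j}$. Writing $M=N^{2j-2}$, we find that $F_N=2F^{H_N}_z$ satisfies
\[
F_N(t)=NM\,\frac PQ(t/N)
\]
for a pair $(P,Q)\in\cR_m$ that has rational coefficients and does not depend on $N$.

Apply Lemma~\ref{lem:complete} with $\beta=0$ and $k=3m$. We obtain $(Y,Z)\in\cR_k$ with
\[
PZ+QY=\lambda^2\Pi_0,
\]
where $\Pi_0$ is monic of degree $m+k-1$, and $\lambda$ and the zeros of $\Pi_0$ are even rationals. Let $Z_1$ be the unique polynomial of degree less than $m$ such that $Q$ divides $PZ_1+t^2\Pi_0$, and let
\[
Y_1=tZ-\frac{PZ_1+t^2\Pi_0}{Q}.
\]
Both have rational coefficients, $Z_1$ is even, and $Y_1$ is odd. The terms of degree $k+1$ in $Y_1$ cancel, so $\deg Y_1\le k-1$. Define
\[
\widetilde Y=Y+\frac{Y_1}{M}+\frac{tZ_1}{M^2},\qquad \widetilde Z=Z+\frac{Z_1}{M}.
\]
These pairs lie in $\cA_k$ and converge to $(Y,Z)$ as $N\to\infty$. Moreover,
\begin{align}
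tQ\widetilde Z-MP\widetilde Z-MQ\widetilde Y&=(tQZ-PZ_1-QY_1)-M(PZ+QY)\notag\\
&=(t^2-\lambda^2M)\,\Pi_0.\label{eq:apex}
\end{align}

We next check integrality. Recall that $\deg Z_1<m$, $k=3m$ and $2j-2\le2m-4$. It follows that every coefficient of $N^{k+1}M\widetilde Y(t/N)$, and every non-leading coefficient of $N^k\widetilde Z(t/N)$, is a fixed rational combination of positive powers of $N$. So these polynomials have integer coefficients whenever $N$ is a multiple of a suitable fixed integer. By Lemma~\ref{lem:realize} with $c_N=N^2M$,
\[
\sigma(t)=NM\,\frac{\widetilde Y(t/N)}{\widetilde Z(t/N)}
\]
is a forest function for all large such $N$.

For large $N$ the polynomial $\widetilde Z$ is coprime to $Q$, which gives condition (c). By \eqref{eq:apex}, each zero of $t-F_N(t)-\sigma(t)$ is $N$ times a zero of $\Pi_0$ or $N$ times $\pm\lambda N^{j-1}$. These are even rationals, so (d) holds. Lemma~\ref{lem:glue} gives perfect state transfer between $u$ and $v$, which are at distance $2(j+1)$. Finally, $G\setminus w$ is a forest.
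\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It remains to treat the approximate version.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The first claim follows from Lemma~\ref{lem:universal} and Proposition~\ref{prop:speed}. If $\cC$ contains all apex forests, the second follows from Proposition~\ref{prop:examples}(a) and Theorem~\ref{thm:time}.

Assume that $\cC$ contains all diamond chains. Fix an odd $m\ge\max\{3,d\}$, and let $a$ be a large multiple of $4$. Take hubs $0,\dots,m-1$, give $j-1$ and $j$ exactly $\lfloor2a\sqrt{j(m-j)}\rfloor$ common neighbours, and attach leaves until every hub has degree $a^2$. This graph is a subgraph of a diamond chain, so it belongs to $\cC$.

On the span of the hubs, $A^2$ acts as a matrix $B=a^2I+2aJ_m+O(1)$, and hence $\sqrt B=aI+J_m+O(1/a)$. The block of $U(\pi/2)$ indexed by the hubs is $\cos(\pi\sqrt B/2)$, which tends to $\cos(\pi J_m/2)$ as $a\to\infty$. By Lemma~\ref{lem:paths}, the entry of the limit at the two end hubs is $\pm1$. These hubs are at distance $2(m-1)\ge d$.
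\end{proof}

\section{Final remarks}\label{sec:final}

The constant in Proposition~\ref{prop:speed} is very large. For the classes of Corollary~\ref{cor:single}, a direct argument gives a linear bound.

\begin{theorem}\label{thm:explicit}
If $G$ is connected and has no $K_{2,k}$ minor, where $k\ge2$, then for $\tau\ge0$,
\[
\left\lfloor\frac{\dist(u,v)-1}{2}\right\rfloor\cdot|\bra vU(\tau)\ket u|^2\le(2k-2)\,\tau.
\]
In particular, perfect state transfer in $G$ occurs only at distances less than $9k$, and in an outerplanar graph only at distances at most $18$.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be connected sets of vertices at distance at least three. Colour $X$ red and $Y$ blue, and then colour the other vertices one at a time. Call an uncoloured vertex \emph{contested} if it has neighbours of both colours. At each step choose a vertex that has been contested for the longest time or, if there is none, any uncoloured vertex with a coloured neighbour. Give it the colour that appeared first in its neighbourhood.

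Both colour classes stay connected, so there are never more than $k-1$ contested vertices. Consider a red vertex $x\notin X$. Once it is contested, at most $k-2$ other vertices are coloured before it, so it has at most $k-1$ earlier blue neighbours. Its later blue neighbours are all contested immediately after $x$ is coloured, so there are at most $k-1$ of them. The same holds with the colours exchanged. Thus the edges between the colour classes form a cut of maximum degree at most $2k-2$, and none of them has an end in $X\cup Y$.

Let $d=\dist(u,v)$. For $r\le d$, let $Y_r$ be the component containing $v$ of the subgraph induced by the vertices at distance at least $r$ from $u$. Apply the procedure with $Y=Y_r$ for the odd $r$ from $3$ to $d$ in turn. Start with $X=\{u\}$, and afterwards let $X$ be the previous red class together with its neighbours. This set avoids $Y_{r-2}$, so it is at distance at least three from $Y_r$.

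We obtain $\lfloor(d-1)/2\rfloor$ cuts separating $u$ from $v$, and no vertex meets two of them. Each carries at least one unit of the flow in Lemma~\ref{lem:current}, and summing gives the inequality. The last claims follow from Theorem~\ref{thm:time}, since outerplanar graphs have no $K_{2,3}$ minor.
\end{proof}

The proof of Lemma~\ref{lem:current} is unaffected by adding a real diagonal matrix to $A$, and it allows edge weights of absolute value at most one. So Proposition~\ref{prop:speed} holds for arbitrary potentials, and for the Laplacian matrix. The eigenvalues involved in Laplacian perfect state transfer are integers \cite{CoutinhoLiu}, and so it occurs by time $\pi$ if at all. It is therefore also confined to bounded distances in every minor-closed class that misses an apex forest and a diamond chain. We do not know the minimal classes for this model. Size bounds for it and for the related peak state transfer are given by Osborne and Houck \cite{OsborneHouck}.

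We have not been able to remove the hypothesis on leaves from Theorem~\ref{thm:main}. It is used only to attach the forest at the middle hub in Proposition~\ref{prop:examples}(b). It can be dropped if and only if minors of diamond chains admit perfect state transfer at unbounded distance, which appears to be a difficult Diophantine question. The graphs we construct are also very large, and it would be interesting to know how small a planar graph with perfect state transfer at distance $d$ can be.

\begin{thebibliography}{99}

\bibitem{Albanese}
C.~Albanese, M.~Christandl, N.~Datta, and A.~Ekert.
\newblock Mirror inversion of quantum states in linear registers.
\newblock {\em Physical Review Letters}, 93:230502, 2004.

\bibitem{Quotient}
R.~Bachman, E.~Fredette, J.~Fuller, M.~Landry, M.~Opperman, C.~Tamon, and A.~Tollefson.
\newblock Perfect state transfer on quotient graphs.
\newblock {\em Quantum Information \& Computation}, 12:293--313, 2012.

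\bibitem{GluedTrees}
A.~M. Childs, E.~Farhi, and S.~Gutmann.
\newblock An example of the difference between quantum and classical random walks.
\newblock {\em Quantum Information Processing}, 1:35--43, 2002.

\bibitem{Christandl}
M.~Christandl, N.~Datta, T.~C. Dorlas, A.~Ekert, A.~Kay, and A.~J. Landahl.
\newblock Perfect transfer of arbitrary states in quantum spin networks.
\newblock {\em Physical Review A}, 71:032312, 2005.

\bibitem{CoutinhoSize}
G.~Coutinho.
\newblock Quantum walks and the size of the graph.
\newblock {\em Discrete Mathematics}, 342:2765--2769, 2019.

\bibitem{Bridges}
G.~Coutinho, C.~Godsil, E.~Juliano, and C.~M. van Bommel.
\newblock Quantum walks do not like bridges.
\newblock {\em Linear Algebra and its Applications}, 652:155--172, 2022.

\bibitem{CoutinhoGuo}
G.~Coutinho and K.~Guo.
\newblock Selected open problems in continuous-time quantum walks.
\newblock {\em Special Matrices}, 12:20240025, 2024.

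\bibitem{Trees}
G.~Coutinho, E.~Juliano, and T.~J. Spier.
\newblock No perfect state transfer in trees with more than 3 vertices.
\newblock {\em Journal of Combinatorial Theory, Series B}, 168:68--85, 2024.

\bibitem{Decorated}
G.~Coutinho, E.~Juliano, and T.~J. Spier.
\newblock The spectrum of symmetric decorated paths.
\newblock arXiv:2305.09406, 2023.

\bibitem{CoutinhoLiu}
G.~Coutinho and H.~Liu.
\newblock No Laplacian perfect state transfer in trees.
\newblock {\em SIAM Journal on Discrete Mathematics}, 29:2179--2188, 2015.

\bibitem{Csikvari}
P.~Csikv\'ari.
\newblock Integral trees of arbitrarily large diameters.
\newblock {\em Journal of Algebraic Combinatorics}, 32:371--377, 2010.

\bibitem{GodsilState}
C.~Godsil.
\newblock State transfer on graphs.
\newblock {\em Discrete Mathematics}, 312:129--147, 2012.

\bibitem{GodsilWhen}
C.~Godsil.
\newblock When can perfect state transfer occur?
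\newblock {\em Electronic Journal of Linear Algebra}, 23:877--890, 2012.

\bibitem{KayLimbo}
A.~Kay.
\newblock The perfect state transfer graph limbo.
\newblock arXiv:1808.00696, 2018.

\bibitem{KayEncoding}
A.~Kay.
\newblock Incorporating encoding into quantum system design.
\newblock arXiv:2207.01954, 2022.

\bibitem{Potential}
M.~Kempton, G.~Lippner, and S.-T. Yau.
\newblock Perfect state transfer on graphs with a potential.
\newblock {\em Quantum Information \& Computation}, 17:303--327, 2017.

\bibitem{LiebRobinson}
E.~H. Lieb and D.~W. Robinson.
\newblock The finite group velocity of quantum spin systems.
\newblock {\em Communications in Mathematical Physics}, 28:251--257, 1972.

\bibitem{Mader}
W.~Mader.
\newblock Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\newblock {\em Mathematische Annalen}, 174:265--268, 1967.

\bibitem{OsborneHouck}
A.~Osborne and A.~A. Houck.
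\newblock Peak state transfer in trees and the cost of distance.
\newblock arXiv:2611.21567, 2026.

\bibitem{Salez}
J.~Salez.
\newblock Every totally real algebraic integer is a tree eigenvalue.
\newblock {\em Journal of Combinatorial Theory, Series B}, 111:249--256, 2015.

\bibitem{Song}
X.~Song.
\newblock Perfect state transfer on unicyclic graphs.
\newblock arXiv:2610.41572, 2026.

\end{thebibliography}

\end{document}
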